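\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\Db{\operatorname{\mathsf{D^b}}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\HH{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\NN{\mathbb{N}}
\def\OO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\PP{\mathbb{P}}
\def\Proj{\operatorname{Proj}}
\def\reg{\operatorname{reg}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\thick{\operatorname{thick}}
\def\Tor{\operatorname{Tor}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
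\def\ZZ{\mathbb{Z}}

\begin{document}
\title{Strong G-regularity of Veronese subrings and cones over flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D09, 13D02, 13H10, 14M15, 16E65, 16S37}
\keywords{Gorenstein projective module, strongly G-regular ring, quasi-dominant ring, Koszul algebra, Veronese subring, flag variety, determinantal ring, thick subcategory}
\begin{abstract}
A noetherian ring is strongly G-regular if each of its Gorenstein projective modules, finitely generated or not, is projective.
We give one criterion that establishes this property for graded rings and one that rules it out.
The first shows that every non-Gorenstein Veronese subring of a polynomial ring is strongly G-regular, which completely answers a question of Kimura, Mifune, Otake and Takahashi.
The second shows that G-regular rings that are not strongly G-regular occur among toric isolated singularities and among very general artinian algebras.
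Together they decide strong G-regularity for all rings of matrices of rank at most one, and for the cone over any flag variety apart from certain boundary polarizations.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a Cohen--Macaulay ring with a canonical module $\omega_R$.
Following Takahashi \cite{T08}, one calls $R$ {\em G-regular} if its finitely generated Gorenstein projective modules are projective.
Kimura, Mifune, Otake and Takahashi \cite{KMOT} call $R$ {\em strongly G-regular} if this holds without the assumption of finite generation.
By work of Iyengar and Krause \cite{IK}, the latter condition says that $R$ and $\omega_R$ generate the bounded derived category $\Db(R)$ as a thick subcategory.
Its local counterpart is {\em quasi-dominance}, which for a non-Gorenstein local ring means that the residue field lies in $\thick\{R,\omega_R\}$.

The main known sources of quasi-dominant rings are dominant rings, non-Gorenstein almost Gorenstein rings, and rings of finite CM-representation type \cite{T23,KMOT}; see \cite{KM,KT,Liu} for recent work on dominance.
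These sources do not settle the case of the $n$th Veronese subring of a polynomial ring in $d$ variables.
The cases $n\le2$, and $n=3$ with $d\le4$, are treated in \cite[Example 2.5]{KMOT}, and \cite[Question 2.6]{KMOT} asks whether the ring is Gorenstein or quasi-dominant for the other $n$ and $d$.
We show that it always is, and that the polynomial ring can be replaced by much more general algebras.

\begin{thm}[Corollary \ref{veronese}]\label{main1}
Let $B$ be a standard graded Gorenstein algebra over a field, with $a$-invariant $a$.
Let $R=B^{(n)}$, and assume that $B$ is Koszul or that $n\ge2|a|+7(\reg B+1)$.
\begin{enumerate}[\rm(1)]
\item The localization of $R$ at its graded maximal ideal is Gorenstein or quasi-dominant.
\item If $n\nmid a$ and $\Proj B$ is regular, then $R$ is strongly G-regular.
\end{enumerate}
In particular, $k[x_1,\dots,x_d]^{(n)}$ is strongly G-regular for every field $k$ whenever $n\nmid d$.
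\end{thm}

In the opposite direction, Chen \cite[Problem C]{Chen} asked whether a G-regular artin algebra must be strongly G-regular.
This is disproved in \cite[Theorem 5.7]{KMOT} by an explicit totally acyclic complex over a tensor product of two algebras with square-zero radical.
That construction depends on the two tensor factors.
We find an obstruction to quasi-dominance that requires no such decomposition.

\begin{thm}[Corollaries \ref{canonical} and \ref{generic}]\label{main2}
\begin{enumerate}[\rm(1)]
\item
Let $R$ be a Cohen--Macaulay Koszul algebra.
Suppose that a shift $\omega$ of $\omega_R$ is generated in degree $0$ and has a linear resolution.
If $\Ext^i_R(\omega,R)_j=0$ whenever $i+j\le1$, then $R$ is not strongly G-regular.
\item
Let $p,q\ge2$.
Over an uncountable algebraically closed field, a very general standard graded algebra with Hilbert function $(1,p+q,pq)$ is G-regular but not strongly G-regular.
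\end{enumerate}
\end{thm}

The methods behind these two theorems complement each other on flag varieties.
Let $Y=G/P$ over an algebraically closed field, and identify its Picard group with $\ZZ^s$ by means of the fundamental weights.
Write the canonical bundle as $\OO(-\kappa)$.
Recall from \cite{HHS} that a ring is {\em nearly Gorenstein} if the trace of its canonical module contains the maximal ideal.

\begin{thm}[Corollary \ref{offwall}]\label{main3}
Let $R=\bigoplus_{j\ge0}\HH^0(Y,\OO(j\lambda))$ with $\OO(\lambda)$ ample, and assume that $\lambda_i\nmid\kappa_i$ for all $i$.
Then the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The ring $R$ is strongly G-regular.
\item The ring $R$ is nearly Gorenstein.
\item The integer $\lceil\kappa_i/\lambda_i\rceil$ does not depend on $i$.
\end{enumerate}
\end{thm}

When some $\lambda_i$ divides $\kappa_i$, our results are partial; see Theorem \ref{flag} and Question \ref{open}.
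They are complete for the Segre embedding of two projective spaces.

\begin{thm}[Theorem \ref{segre}]\label{main4}
Let $X$ be a generic $m\times n$ matrix over a field $k$, with $2\le m<n$.
Then $R=k[X]/I_2(X)$ is strongly G-regular if and only if $m=2$ or $n=m+1$.
If $m=3$ and $n\ge5$, then the local ring of $R$ at the origin is G-regular but not strongly G-regular.
\end{thm}

\noindent
Thus the two notions differ for a normal toric isolated singularity.
The one-dimensional example of \cite[Corollary 3.13]{KMOT}, in contrast, arises from a singular Gorenstein localization.

To prove that $k$ lies in $\thick\{R,\omega_R\}$, we resolve $k$ by shifts of $R$ and $\omega_R$ whose degrees grow more slowly than those of any free resolution.
A long truncation of this resolution then has $k$ as a direct summand.
Splittings of a similar flavor are known for high powers of contracting endomorphisms \cite{AHIY,BILMP}, and our inductive degree estimates follow the method used for Veronese and diagonal subalgebras in \cite{ABH,CHTV}.
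To prove that $k$ does not lie in $\thick\{R,\omega_R\}$, we apply $\Ext_R(-,k)$ and use Ringel's simplification \cite{Rin} in a quotient category of modules over the Koszul dual algebra.

Section 2 develops the first method and proves Theorem \ref{main1}.
Section 3 develops the second and proves Theorem \ref{main2}.
In Section 4 we combine them to obtain Theorems \ref{main3} and \ref{main4}.

\begin{conv}
We fix a field $k$.
A {\em standard graded} algebra $R$ is a commutative graded ring with $R_0=k$ that is generated by finitely many elements of degree $1$.
Its graded maximal ideal is $\m$.
For a finitely generated graded module $N$ we put $\reg N=\sup\{q+j\mid\HH^q_\m(N)_j\ne0\}$.
We call $N$ {\em linear} if $\Tor_i^R(N,k)_j=0$ for $i\ne j$, and $R$ {\em Koszul} if $k$ is linear.
Thick closures are taken in the ungraded bounded derived category of finitely generated modules.
The set $\ZZ^s$ is ordered componentwise, $e_1,\dots,e_s$ is its standard basis, and $|a|=\sum_i a_i$.
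\end{conv}

\section{Resolutions of small slope}

In this section, we give a sufficient condition for the residue field to lie in a thick closure and apply it to Veronese subrings.
We first record how such a statement relates to strong G-regularity.

\begin{rem}\label{known}
Let $R$ be a standard graded Cohen--Macaulay algebra, or a localization of one.
By \cite[Theorem 3.8]{KMOT}, which rests on \cite[Theorem 5.3]{IK}, the following are equivalent.
\begin{itemize}
\item $R$ is strongly G-regular.
\item $\thick\{R,\omega_R\}=\Db(R)$.
\item $R_\p$ is strongly G-regular for every prime $\p$.
\item For every prime $\p$, the residue field of $R_\p$ lies in $\thick\{R_\p,(\omega_R)_\p\}$.
\end{itemize}
The last condition is automatic at regular primes.
By \cite[Remark 2.3]{KMOT}, it implies that $R_\p$ is quasi-dominant, and it is equivalent to this if $R_\p$ is not Gorenstein.
\end{rem}

The $i$th term of the minimal free resolution of $k$ is generated in degrees at least $i$.
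The next proposition exploits resolutions whose degrees grow more slowly.

\begin{prop}\label{slope}
Let $R$ be a standard graded algebra and $M$ a finitely generated graded $R$-module.
Suppose that there are real numbers $0\le\sigma<1$ and $C$, and a graded exact sequence
$$
\cdots\to G_2\to G_1\to G_0\to k\to0,
$$
such that each $G_i$ is a finite direct sum of modules $R(-j)$ and $M(-j)$ with $j\le\sigma i+C$.
Then $k\in\thick\{R,M\}$.
\end{prop}

\begin{proof}
There is a constant $C'$ with $\reg G_i\le\sigma i+C'$ for all $i$.
Let $Z_m$ be the cokernel of $G_{m+1}\to G_m$.
Suppose that $\HH^q_\m(Z_m)_j\ne0$.
The exact sequences $0\to Z_{i+1}\to G_i\to Z_i\to0$ and the vanishing of local cohomology above $\dim R$ show that $\HH^{q+i}_\m(G_{m+i})_j\ne0$ for some $i\ge0$.
Hence
$$
q+j\le\sigma(m+i)+C'-i\le\sigma m+C'.
$$
We may therefore fix $m\ge1$ with $\reg Z_m<m$.

Consider the graded spectral sequence
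$$
\Ext_R^p(k,\HH^q_\m(Z_m))\Longrightarrow\Ext_R^{p+q}(k,Z_m).
$$
The $p$th term of the minimal free resolution of $k$ is generated in degrees at least $p$.
If $p+q=m$, then $\HH^q_\m(Z_m)$ vanishes in those degrees.
It follows that $\Ext_R^m(k,Z_m)_0=0$.

The complex $G_{<m}=(G_{m-1}\to\cdots\to G_0)$ fits into an exact triangle
$$
G_{<m}\to k\xrightarrow{\xi}Z_m[m]\to G_{<m}[1],
$$
where $\xi$ is homogeneous of degree $0$.
Thus $\xi=0$, and $k$ is a direct summand of $G_{<m}\in\thick\{R,M\}$.
\end{proof}

We shall construct such resolutions over diagonal subalgebras.
Let $S$ be a {\em standard $\NN^s$-graded} algebra, that is, a commutative $\NN^s$-graded ring with $S_0=k$ that is generated by finitely many elements of degrees $e_1,\dots,e_s$.
We call $S$ Koszul if it is Koszul for the total degree.
For a $\ZZ^s$-graded module $N$, put $N_{\ge b}=\bigoplus_{a\ge b}N_a$.
The following lemma is well known for $s=1$, and is found in \cite{Blum} for $s=2$.

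\begin{lem}\label{trunc}
Let $S$ be Koszul and $b\in\NN^s$.
Then the $q$th term of the minimal free resolution of $S_{\ge b}$ is a direct sum of modules $S(-b-b')$ with $b'\in\NN^s$ and $|b'|=q$.
\end{lem}

\begin{proof}
The assertion is clear for $b=0$.
Assume it for $N=S_{\ge b}$, and put $N'=S_{\ge b+e_i}$.
The algebra $S'=\bigoplus_{a_i=0}S_a$ is a retract of $S$, so the map $\Tor^S(k,k)\to\Tor^{S'}(k,k)$ is surjective.
By \cite[Theorem 1.1]{Lev}, this implies that $\Tor^S(S',k)\to\Tor^S(k,k)$ is injective.
Hence $S'$ is a linear $S$-module.

Take the part of the minimal free resolution of $N$ lying in degrees whose $i$th coordinate is $b_i$.
It is a free resolution of $N/N'$ over $S'$, and its $q$th term is generated in total degree $|b|+q$.
As $S'$ is linear over $S$, the module $\Tor_q^S(N/N',k)$ lies in total degrees at most $|b|+q$.
Therefore $\Tor_q^S(N',k)$ lies in total degrees at most $|b|+q+1$.
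Since $N'$ is generated in degree $b+e_i$, the assertion holds for $N'$.
\end{proof}

Fix $\lambda\in\ZZ^s$ with positive entries, and set
$$
R=\bigoplus_{j\ge0}S_{j\lambda},\qquad M_a=\bigoplus_{j\in\ZZ}S_{a+j\lambda}\quad(a\in\ZZ^s).
$$
Then $R$ is standard graded, each $M_a$ is a finitely generated graded $R$-module, and $M_{a+\lambda}=M_a(1)$.
Here is the main result of this section.

\begin{thm}\label{generate}
Let $\mu\in\NN^s$, and assume one of the following.
\begin{enumerate}[\rm(1)]
\item $S$ is Koszul, and $0<\mu_i<\lambda_i$ for all $i$.
\item $S$ is a polynomial ring, $s=2$, $\lambda=(1,1)$ and $\mu=(1,0)$.
\item $s=1$, the integer $r=\min\{\mu,\lambda-\mu\}$ is positive, and $\lambda\ge2r+7(\reg S+1)$.
\end{enumerate}
Then $k\in\thick\{R,M_\mu\}$.
\end{thm}

\begin{proof}
{\em Step 1: restriction to a chain of degrees.}
Define a strictly increasing sequence $(p_l)_{l\in\ZZ}$ in $\ZZ^s$ by
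$$
p_{2j}=j\lambda,\qquad p_{2j-1}=j\lambda-\mu.
$$
Its steps $p_{l+1}-p_l$ are alternately $\mu$ and $\lambda-\mu$.
For $a\in\ZZ^s$, let $\iota(a)$ be the least $l$ with $p_l\ge a$.

Let $\C$ be the $k$-linear category with objects $l\in\ZZ$ and morphism spaces $\C(l,l')=S_{p_{l'}-p_l}$, composition being multiplication.
A {\em $\C$-module} will mean a $k$-linear functor from $\C$ to finite-dimensional vector spaces that vanishes for $l\ll0$.
Since $\C(l,l)=k$ and $\C(l,l')=0$ for $l'<l$, every $\C$-module $V$ has a minimal projective resolution.
Its terms are direct sums of the modules $P_l=\C(l,-)$, with finite multiplicities and with $l$ bounded below.
Let $t_i(V)$ be the supremum of those $l$ for which $P_l$ occurs in the $i$th term.
These multiplicities are the dimensions of the groups $\Ext^i$ from $V$ to the simple modules.
Hence an exact sequence $\cdots\to V_1\to V_0\to V\to0$ gives
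\begin{equation}\label{tbound}
t_i(V)\le\max_{0\le q\le i}t_{i-q}(V_q).
\end{equation}

A finitely generated $\ZZ^s$-graded $S$-module $N$ restricts to the $\C$-module $\overline N=(N_{p_l})_l$.
Restriction is exact, and $\overline{S(-p_l)}=P_l$.
The functor $V\mapsto\bigoplus_jV(2j)$ from $\C$-modules to graded $R$-modules is also exact.
It sends $\overline k$ to $k$, $P_{2j}$ to $R(-j)$, and $P_{2j-1}$ to $M_\mu(-j)$.
By Proposition \ref{slope}, it thus suffices to find $1\le\theta<2$ and $C$ with
\begin{equation}\label{goal}
t_i(\overline k)\le\theta i+C\qquad\text{for all }i\ge0.
\end{equation}

{\em Step 2: a degree estimate.}
For $a\in\ZZ^s$, put $l=\iota(a)$ and let $L^a$ be the minimal $S$-free resolution of $S(-a)_{\ge p_l}$.
We find $1\le\theta<2$ and a function $\varepsilon:\ZZ^s\to\{0,1\}$ such that
\begin{equation}\label{key}
\iota(a')+\varepsilon(a')\le l+\varepsilon(a)+\theta q
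\end{equation}
whenever $q\ge1$ and $S(-a')$ is a direct summand of $L^a_q$.
Write $a'=p_l+b$.

In case (1), take $\theta=1$ and $\varepsilon=0$.
Lemma \ref{trunc} gives $b\in\NN^s$ and $|b|=q$.
Every step increases every coordinate, so $p_{l+q}\ge p_l+b$.
This is \eqref{key}.

In case (2), let $d\ge1$ bound the number of variables of $S$, and take $\theta=2-1/d$ and $\varepsilon=0$.
We have $p_l-p_{l-1}=e_i$ and $p_{l+1}-p_l=e_{i'}$, where $\{i,i'\}=\{1,2\}$.
The minimality of $l$ forces $p_l-a$ to be a multiple of $e_{i'}$.
So $S(-a)_{\ge p_l}$ is a shift of a power of the ideal generated by the variables of degree $e_{i'}$.
Hence $b=qe_{i'}$ and $q\le d$, and we get $\iota(a')=l+2q-1\le l+\theta q$.

In case (3), put $\rho=\reg S+1$ and $u=p_l-a$.
We first claim that
\begin{equation}\label{rate}
1\le b\le\rho q,\qquad\text{and}\qquad b=1\ \text{ if }q=1\text{ and }u\ge\rho.
\end{equation}
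Write $S$ as a quotient of a standard graded polynomial ring $Q$, and let $N=S_{\ge u}$.
Denote by $\tau_q^S(N)$ the top degree of $\Tor_q^S(N,k)$, and similarly over $Q$.
We have $\tau_q^Q(N)\le\max\{u,\reg S\}+q$ and $\tau_i^Q(S)\le\reg S+i$.
The change of rings spectral sequence
$$
\Tor_p^S(N,k)\otimes_k\Tor_i^Q(S,k)\Longrightarrow\Tor_{p+i}^Q(N,k)
$$
shows that $\tau_q^S(N)$ is at most the maximum of $\tau_q^Q(N)$ and the numbers $\tau^S_{q-i-1}(N)+\tau_i^Q(S)$ with $1\le i\le q-1$.
As $\tau_0^S(N)\le u$, induction gives $\tau_q^S(N)\le u+\rho q$.
Also, $\tau_1^S(N)\le u+1$ if $u\ge\rho$.
This proves \eqref{rate}.

Call a step {\em short} if it equals $r$, and {\em long} if it equals $\lambda-r$; note that $r<\lambda-r$.
Take $\theta=1$.
Put $\varepsilon(a)=1$ if $u<\rho$ and the step $p_{l+1}-p_l$ is short, and $\varepsilon(a)=0$ otherwise.

Suppose that $b>\lambda-r-\rho$.
Then $\rho q\ge b>6\rho$, so $q>6$.
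Since $\lambda\ge4\rho$, we obtain
$$
\iota(a')+\varepsilon(a')\le l+2\lceil b/\lambda\rceil+1\le l+q/2+3\le l+q.
$$
Suppose instead that $b\le\lambda-r-\rho$.
There are three possibilities.
\begin{itemize}
\item The step $p_{l+1}-p_l$ is long.
Then $\iota(a')=l+1$ and $p_{l+1}-a'\ge\rho$, so $\varepsilon(a')=0$.
\item The step is short and $b\le r$.
Then $\iota(a')=l+1$ and the following step is long, so $\varepsilon(a')=0$.
\item The step is short and $b>r$.
Then $\iota(a')=l+2$ and $p_{l+2}-a'\ge\rho$, so $\varepsilon(a')=0$.
As $b>1$, \eqref{rate} shows that $q\ge2$ or $\varepsilon(a)=1$.
\end{itemize}
In each of them \eqref{key} holds.

{\em Step 3: proof of \eqref{goal}.}
We show by induction on $i$ that
\begin{equation}\label{free}
t_i(\overline{S(-a)})\le\iota(a)+\varepsilon(a)+\theta i\qquad\text{for all }a\in\ZZ^s.
\end{equation}
With $l=\iota(a)$, the modules $S(-a)$ and $S(-a)_{\ge p_l}$ have the same restriction to $\C$.
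So $\overline{L^a}$ is a resolution of $\overline{S(-a)}$.
Its $0$th term is a direct sum of copies of $P_l$.
This proves \eqref{free} for $i=0$, and shows that $q=0$ contributes nothing to \eqref{tbound} for $i>0$.
For $1\le q\le i$, the induction hypothesis and \eqref{key} give
$$
t_{i-q}(\overline{L^a_q})\le l+\varepsilon(a)+\theta q+\theta(i-q).
$$
Now \eqref{free} follows from \eqref{tbound}.

Finally, let $S(-b)$ occur in the $q$th term of the minimal $S$-free resolution of $k$.
In case (1), we have $\iota(b)\le|b|=q$.
In case (2), the resolution is finite.
In case (3), the bound on $\tau^S_{q-1}(S_{\ge1})$ gives $b\le\rho q$, whence $\iota(b)\le q+2$.
So in all cases $\iota(b)-\theta q$ is bounded above.
Applying \eqref{tbound} and \eqref{free} to the restriction of this resolution yields \eqref{goal}.
\end{proof}

We can now answer \cite[Question 2.6]{KMOT}.

\begin{cor}\label{veronese}
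Let $B$ be a standard graded Gorenstein algebra with $\omega_B\cong B(a)$, and let $R=B^{(n)}$.
Assume that $B$ is Koszul or that $n\ge2|a|+7(\reg B+1)$.
\begin{enumerate}[\rm(1)]
\item If $n\mid a$, then $R$ is Gorenstein.
\item If $n\nmid a$, then $k\in\thick\{R,\omega_R\}$, and $R_\m$ is quasi-dominant.
If moreover $\Proj B$ is regular, then $R$ and all its localizations are strongly G-regular.
\end{enumerate}
\end{cor}

\begin{proof}
The ring $R$ is Cohen--Macaulay with canonical module $\omega_R=\bigoplus_jB_{a+jn}$; see \cite[Chapter 3]{GW}.
This gives (1).
If $n\nmid a$, then $\omega_R$ is a shift of $M_\mu$, where $0<\mu<n$ and $\mu\equiv a\pmod n$.
Apply Theorem \ref{generate} with $S=B$ and $\lambda=n$, using case (1) or case (3); in the latter, $r=|a|$.
If $\Proj R=\Proj B$ is regular, then $R_\p$ is regular for all $\p\ne\m$.
Remark \ref{known} completes the proof.
\end{proof}

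\begin{rem}
Let $R$ be as in Corollary \ref{veronese}(2), and let $N$ be a finitely generated $R_\m$-module with $\Ext^{\gg0}(N,R_\m)=0$.
The objects $Z$ for which $\RHom(N,Z)$ is bounded form a thick subcategory.
It contains $R_\m$ and its canonical module, and hence $k$.
So $N$ has finite projective dimension.
\end{rem}

\section{An obstruction to quasi-dominance}

In this section, we construct proper thick subcategories over a Koszul algebra $R$.
Let $U=\Ext_R(k,k)$ be the Yoneda algebra, graded by cohomological degree.
For $Z\in\Db(R_\m)$, put
$$
E(Z)=\bigoplus_{i\in\ZZ}\Hom_{\Db(R_\m)}(Z,k[i]).
$$
This is a graded $U$-module that is bounded below.
For a graded $R$-module $N$ we abbreviate $E(N_\m)$ to $E(N)$.
Thus $E(R)=k$ and $E(k)=U$.
The groups $\Hom_U$ and $\Ext_U$ are taken in the category of graded modules with maps of degree $0$.
We need the following standard form of Koszul duality.

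\begin{lem}\label{duality}
For linear $R$-modules $M$ and $N$, and for $p\ge0$ and $j\in\ZZ$, one has
$$
\Ext_U^p(E(N),E(M)(j))\cong\Ext_R^{p+j}(M,N)_{-j}.
$$
\end{lem}

\begin{proof}
Let $\{x_v\}$ and $\{\xi_v\}$ be dual bases of $R_1$ and $U_1$.
We use the Koszul complexes of \cite[Chapter 2, \S3]{PP}.
The minimal free resolution of $M$ has $i$th term $R(-i)\otimes_kE(M)_i^*$, and that of $E(N)$ has $p$th term $U(-p)\otimes_kN_p^*$.
Both differentials are induced by $\sum_vx_v\otimes\xi_v$.
Consequently, up to signs, both sides are the middle cohomology of
$$
N_{p-1}\otimes_kE(M)_{p+j-1}\to N_p\otimes_kE(M)_{p+j}\to N_{p+1}\otimes_kE(M)_{p+j+1},
$$
where the maps are multiplication by $\sum_vx_v\otimes\xi_v$.
\end{proof}

\begin{thm}\label{obstruction}
Let $R$ be Koszul, and let $M\ne0$ be a linear $R$-module satisfying the following.
\begin{enumerate}[\rm(a)]
\item $\Ext_R^i(M,R)_j=0$ whenever $i+j\le1$.
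\item $\Hom_R(M,M)_0=k$, and $\Ext_R^i(M,M)_{-i}=0$ for all $i>0$.
\end{enumerate}
Then $M$ has infinite projective dimension, and $k\notin\thick\{R_\m,M_\m\}$.
\end{thm}

\begin{proof}
If $M$ had finite projective dimension $i$, then the last term of its linear resolution would give $\Ext_R^i(M,R)_{-i}\ne0$, contrary to (a).
Hence $D=E(M)$ satisfies $D_j\ne0$ for all $j\ge0$.

Let $\A$ be the Serre quotient of the category of bounded below graded $U$-modules by the subcategory of bounded modules.
By (a) and Lemma \ref{duality} with $N=R$, we have
$$
\Hom_U(k,D(j))=0=\Ext_U^1(k,D(j))\qquad\text{for all }j.
$$
A bounded module has a finite filtration whose factors are direct sums of shifts of $k$.
So the same vanishing holds with any bounded module in place of $k$.
Thus $D(j)$ is closed in the sense of \cite[Chapter III, \S2]{Gab}, and
\begin{equation}\label{closed}
\Hom_\A(V,D(j))=\Hom_U(V,D(j))
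\end{equation}
for every bounded below $V$.
Lemma \ref{duality} with $N=M$ and condition (b) now show that $\Hom_\A(D(i),D(j))$ is $k$ for $i=j$ and is zero otherwise.

Let $\W$ consist of the objects of $\A$ that have a finite filtration with factors among the $D(j)$.
We use Ringel's simplification \cite[1.2]{Rin}: in an abelian category, the objects filtered by a family of pairwise $\Hom$-orthogonal objects, whose endomorphism rings are division rings, form a subcategory closed under kernels, cokernels and extensions.
So $\W$ has these closure properties.
It is then closed under direct summands, and it is clearly closed under degree shifts.

Put $\X=\{Z\in\Db(R_\m)\mid E(Z)\in\W\}$.
This is closed under direct summands and shifts.
An exact triangle $Z'\to Z\to Z''\to Z'[1]$ induces an exact sequence of graded $U$-modules
$$
E(Z[1])\to E(Z'[1])\to E(Z'')\to E(Z)\to E(Z').
$$
Hence $\X$ is closed under cones, and is thick.
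It contains $M_\m$, and it contains $R_\m$ because $E(R)=k$ is zero in $\A$.

An object of $\W$ has a nonzero morphism to $D(j)$ only if $D(j)$ is one of the finitely many factors in its filtration.
On the other hand, \eqref{closed} gives $\Hom_\A(U,D(j))=D_j\ne0$ for every $j\ge0$.
Therefore $E(k)=U$ is not in $\W$, and $k\notin\X$.
\end{proof}

\begin{cor}\label{canonical}
Let $R$ be a Cohen--Macaulay Koszul algebra, and suppose that a shift $\omega$ of $\omega_R$ is linear.
If $\Ext_R^i(\omega,R)_j=0$ whenever $i+j\le1$, then $R_\m$ is neither Gorenstein nor quasi-dominant.
In particular, neither $R$ nor $R_\m$ is strongly G-regular.
\end{cor}

\begin{proof}
Condition (b) holds for $M=\omega$, since $\RHom_R(\omega,\omega)\cong R$.
Apply Theorem \ref{obstruction} and Remark \ref{known}.
\end{proof}

The corollary recovers the counterexamples to Chen's problem given in \cite[Theorem 5.7]{KMOT}.

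\begin{eg}\label{tensor}
Let $Q_p=k[x_1,\dots,x_p]/(x_1,\dots,x_p)^2$ with $p\ge2$, and let $\omega$ be its canonical module, generated in degree $0$.
The ring $Q_p$ is Koszul, and $\omega$ is linear because its first syzygy is a direct sum of copies of $k(-1)$.
A nonzero class in $\Ext^i(\omega,Q_p)_{-i}$ would give a surjection from the $i$th syzygy of $\omega$ onto $Q_p$, which is impossible.
So $\Ext^i(\omega,Q_p)_j=0$ unless $i+j=1$.
By the K\"unneth formula, $Q_p\otimes_kQ_q$ satisfies the hypotheses of Corollary \ref{canonical} for all $p,q\ge2$.
\end{eg}

Unlike a tensor decomposition, these hypotheses persist under very general deformation.
We recall a theorem of Yoshino \cite[Theorem 3.1]{Yos}: if a non-Gorenstein standard graded algebra with Hilbert function $(1,e,h)$, where $h>0$, is not G-regular, then $e=h+1$.

\begin{cor}\label{generic}
Let $k$ be uncountable and algebraically closed, and let $p,q\ge2$.
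Then a very general standard graded algebra with Hilbert function $(1,p+q,pq)$ is G-regular but not strongly G-regular.
\end{cor}

\begin{proof}
These algebras $R$ are parametrized by the Grassmannian of $pq$-dimensional quotients of $\operatorname{Sym}^2k^{p+q}$.
Put $\omega=\Hom_k(R,k)(-2)$.
The hypotheses of Corollary \ref{canonical} require the vanishing of countably many of the spaces
$$
\Tor_i^R(k,k)_j,\qquad\Tor_i^R(\omega,k)_j,\qquad\Ext_R^i(\omega,R)_j.
$$
By the bar resolution, each is the fiberwise homology of a complex of vector bundles of finite rank on the Grassmannian.
So each vanishing condition is open, and it is nonempty by Example \ref{tensor}.
Thus $R$ is not strongly G-regular outside a countable union of proper closed subsets.
Since $p+q\ne pq+1$, Yoshino's theorem shows that $R$ is G-regular.
\end{proof}

\section{Cones over flag varieties}

In this section, we apply the two criteria to homogeneous coordinate rings of flag varieties.
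To verify the hypotheses of Corollary \ref{canonical}, we need to control a derived tensor product.
Let $S$, $\lambda$, $R$ and $M_a$ be as in Section 2.
The first assertion below is the multigraded form of a result of \cite{CHTV,Blum}.

\begin{lem}\label{square}
Let $S$ be Koszul, and let $\mu\in\NN^s$ with $\mu\not\ge\lambda$.
\begin{enumerate}[\rm(1)]
\item The algebra $R$ is Koszul, and $M_\mu$ is linear.
\item Let $C$ be the cone of the multiplication $M_\mu\otimes_R^{\mathbf L}M_\mu\to M_{2\mu}$.
Then $\HH_i(C)_j=0$ for $j\ge i$.
\end{enumerate}
\end{lem}

\begin{proof}
For a $\ZZ^s$-graded $S$-module $N$, put $N_\Delta=\bigoplus_jN_{j\lambda}$.
For $a\in\ZZ^s$, let $\ell(a)$ be the least integer $j$ with $j\lambda\ge a$.
Then $M_\mu=S(\mu)_\Delta$ and $\ell(-\mu)=0$.

Fix $a$, and write $\ell=\ell(a)$, $N=S(-a)$ and $N'=N_{\ge\ell\lambda}$.
We have $N'_\Delta=N_\Delta$.
Let $L$ be the minimal free resolution of $N'$.
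By Lemma \ref{trunc}, $L_0$ is a direct sum of copies of $S(-\ell\lambda)$, and $L_q$ is a direct sum of modules $S(-a')$ with $\ell(a')\le\ell+q$.

(1) The complex $L_\Delta$ resolves $N_\Delta$, and its $0$th term is a free $R$-module generated in degree $\ell$.
Induction on $i$, for all $a$ simultaneously, therefore gives
$$
\Tor_i^R(S(-a)_\Delta,k)_j=0\qquad\text{for }j>\ell(a)+i.
$$
Taking $a=-\mu$ shows that $M_\mu$ is linear, since it vanishes in negative degrees.
Applying $(-)_\Delta$ to the linear $S$-free resolution of $k$ and using the same bound shows that $R$ is Koszul.

(2) Fix a graded free resolution $F$ of $M_\mu$ over $R$.
For a $\ZZ^s$-graded $S$-module $V$, let $C(V)$ be the cone of the map $V_\Delta\otimes_RF\to V(\mu)_\Delta$ induced by multiplication.
This is an exact functor to complexes in nonnegative homological degrees.
We have $C=C(S(\mu))$, and $C(S(-j\lambda))$ is acyclic for all $j$.
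We show by induction on $i$, for all $a$ simultaneously, that
$$
\HH_i(C(S(-a)))_j=0\qquad\text{for }j\ge\ell(a)+i.
$$
Since $(N/N')_\Delta=0$ and $\mu\ge0$, the complex $C(N/N')$ vanishes in internal degrees $j\ge\ell$.
So we may replace $N$ by $N'$.
The module $\HH_i(C(N'))$ has a finite filtration whose factors are subquotients of $\HH_{i-q}(C(L_q))$ with $0\le q\le i$.
The term with $q=0$ is zero.
By the induction hypothesis, the others vanish in degrees $j\ge(\ell+q)+(i-q)$.
This proves the claim, and $a=-\mu$ gives (2).
\end{proof}

Assume for now that $k$ is algebraically closed.
Let $Y=G/P$ be a flag variety of dimension $d\ge1$, where $G$ is semisimple and simply connected.
The fundamental weights identify its Picard group with $\ZZ^s$.
The bundle $\OO(a)$ has nonzero sections exactly when $a\ge0$, and is ample exactly when all $a_i$ are positive.
We use the following facts, for which we refer to \cite[Sections 1.2, 3.1 and 3.5]{BK}.
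The first is due to Inamdar and Mehta and to Bezrukavnikov.
\begin{itemize}
\item The ring $S=\bigoplus_a\HH^0(Y,\OO(a))$ is a standard $\NN^s$-graded Koszul algebra.
\item If $a\ge0$, then $\HH^i(Y,\OO(a))=0$ for $i>0$.
\item If $\OO(a)$ is ample, then $\HH^i(Y,\OO(-a))=0$ for $i<d$.
\end{itemize}

Let $\OO(-\kappa)$ be the canonical bundle, and let $\OO(\lambda)$ be ample.
Then $R=\bigoplus_jS_{j\lambda}$ is Cohen--Macaulay of dimension $d+1$, is regular away from $\m$, and has canonical module $M_{-\kappa}$.
Put
$$
g=\max_i\lceil\kappa_i/\lambda_i\rceil,\qquad\mu=g\lambda-\kappa,\qquad\omega=M_\mu=\omega_R(g).
$$
Then $\mu\ge0$ and $\mu\not\ge\lambda$.
The bundle $\OO(\mu)$ is the pullback of an ample bundle along a projection $\pi:Y\to Y_\mu$ onto a flag variety, possibly a point.

\begin{thm}\label{flag}
\begin{enumerate}[\rm(1)]
\item If $0<\mu_i<\lambda_i$ for all $i$, then $R$ is strongly G-regular.
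\item If $\mu_i>\lambda_i$ for some $i$ and $\dim Y_\mu\ge2$, then $R_\m$ is neither Gorenstein nor quasi-dominant, and $R$ is not strongly G-regular.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This follows from Theorem \ref{generate}(1) and Remark \ref{known}.

(2) We first show that $c=\reg R=d+1-g$ is at least $2$.
Otherwise, $Y$ has minimal degree in its embedding by $\OO(\lambda)$.
A smooth variety of minimal degree is a projective space, a quadric, the Veronese surface or a rational normal scroll \cite[Theorem 1]{EH}.
Since $\mu\not\ge\lambda$ and $\mu\not\le\lambda$, we have $s\ge2$.
So $Y$ is a scroll of dimension $d\ge2$ and $c=1$, that is, $g=d$.
On a ruling $\PP^{d-1}$, the bundles $\OO(\lambda)$ and $\OO(\kappa)$ have degrees $1$ and $d$.
Hence $\OO(\mu)$ is trivial on the rulings, which contradicts $\dim Y_\mu\ge2$.

By Lemma \ref{square}(1) and Corollary \ref{canonical}, it remains to show that $\Ext_R^i(\omega,R)_j=0$ when $i\ge0$ and $i+j\le1$.
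Let $C$ be as in Lemma \ref{square}(2).
As $\RHom_R(\omega,R)\cong\RHom_R(\omega\otimes_R^{\mathbf L}\omega,\omega)$, there is an exact sequence
\begin{equation}\label{three}
\Ext_R^i(M_{2\mu},\omega)_j\to\Ext_R^i(\omega,R)_j\to\Ext_R^{i+1}(C,\omega)_j.
\end{equation}
Graded local duality gives, for every finitely generated graded module $Z$,
$$
\Ext_R^i(Z,\omega)_j\cong\big(\HH_\m^{d+1-i}(Z)_{-j-g}\big)^*.
$$

Each $\HH_q(C)$ is finitely generated and vanishes in high degrees, so it has finite length.
Thus the last term of \eqref{three} is dual to $\HH_{i-d}(C)_{-j-g}$.
By Lemma \ref{square}(2), this vanishes if $-j-g\ge i-d$, that is, if $i+j\le c-1$.
This inequality holds because $c\ge2$.

We turn to the first term.
Since $M_{2\mu}=\bigoplus_l\HH^0(Y,\OO(2\mu+l\lambda))$, its local cohomology vanishes in degrees $0$ and $1$, and
$$
\HH_\m^{q+1}(M_{2\mu})_l=\HH^q(Y,\OO(2\mu+l\lambda))\qquad\text{for }q\ge1.
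$$
So the first term of \eqref{three} is zero for $i\ge d$.
For $i<d$, Serre duality identifies it with $\HH^i(Y,\OO(j\lambda-\mu))$.
There are three cases.
\begin{itemize}
\item If $j<0$, then $\OO(\mu-j\lambda)$ is ample, and the group vanishes.
\item If $j=0$, then $i\le1<\dim Y_\mu$.
The fibers of $\pi$ are flag varieties, so $\mathbf R\pi_*\OO_Y=\OO_{Y_\mu}$.
The group is thus the $i$th cohomology of the inverse of an ample bundle on $Y_\mu$, and vanishes.
\item If $j=1$, then $i=0$, and the group vanishes because $\lambda-\mu\not\ge0$.
\end{itemize}
Hence the middle term of \eqref{three} is zero.
\end{proof}

\begin{cor}\label{offwall}
Assume that $\lambda_i\nmid\kappa_i$ for all $i$.
Then the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The ring $R$ is strongly G-regular.
\item The local ring $R_\m$ is quasi-dominant.
\item The ring $R$ is nearly Gorenstein.
\item The integer $\lceil\kappa_i/\lambda_i\rceil$ does not depend on $i$.
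\end{enumerate}
\end{cor}

\begin{proof}
No $\mu_i$ is divisible by $\lambda_i$.
So $\OO(\mu)$ is ample, $Y_\mu=Y$, and (4) is equivalent to $\mu\le\lambda$.
If (4) holds, Theorem \ref{flag}(1) gives (1), and hence (2).
If (4) fails, then $s\ge2$, so $d\ge2$, and Theorem \ref{flag}(2) shows that (1) and (2) fail.

We have $\Hom_R(M_\mu,R)=M_{-\mu}$, so the trace of $\omega$ has degree one part $S_\mu S_{\lambda-\mu}$.
This equals $R_1$ if $\mu\le\lambda$, and is zero otherwise.
Thus (3) and (4) are equivalent.
\end{proof}

\begin{eg}
For the complete flag variety $G/B$, one has $\kappa=(2,\dots,2)$.
So $R$ is strongly G-regular as soon as all $\lambda_i$ are at least $3$.
For $Y=\PP^2\times\PP^4$, one has $\kappa=(3,5)$.
The ring $R$ is strongly G-regular for $\lambda=(2,3)$ and $\lambda=(2,4)$, but not for $\lambda=(2,2)$ or $\lambda=(2,6)$.
\end{eg}

We return to an arbitrary field $k$ and treat Segre products, which Corollary \ref{offwall} does not cover.

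\begin{thm}\label{segre}
Let $X$ be a generic $m\times n$ matrix with $2\le m<n$, and let $R=k[X]/I_2(X)$.
\begin{enumerate}[\rm(1)]
\item Each of $R$ and $R_\m$ is strongly G-regular if and only if $m=2$ or $n=m+1$.
\item If $m=3$ and $n\ge5$, then $R_\m$ is G-regular but not strongly G-regular.
\end{enumerate}
\end{thm}

\begin{proof}
The ring $R$ is the cone over $Y=\PP^{m-1}\times\PP^{n-1}$ with $\lambda=(1,1)$, and $S$ is a polynomial ring.
We have $\kappa=(m,n)$, $\mu=(n-m,0)$ and $Y_\mu=\PP^{m-1}$.

(1) By Remark \ref{known}, we have to decide whether $k\in\thick\{R_\m,\omega_\m\}$.
If $n=m+1$, this holds by Theorem \ref{generate}(2).
If $m=2$, then $R_\m$ is a non-Gorenstein Cohen--Macaulay ring of minimal multiplicity.
Such a ring is dominant,\footnote{For infinite residue fields this is \cite[Proposition 5.10]{T23}; the general case is \cite[Corollary 3.10]{Liu}.} and the containment follows.
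If $m\ge3$ and $n\ge m+2$, the containment fails over $\overline k$ by Theorem \ref{flag}(2).
By flat base change, it then fails over $k$.

(2) G-regularity descends along local homomorphisms of finite flat dimension \cite[Theorem 3.18(1)]{KMOT}.
So we may assume that $k$ is infinite and pass to the quotient of $R$ by a linear system of parameters.
This quotient is not Gorenstein and has Hilbert function $\big(1,\,2(n-1),\,\binom{n-1}2\big)$.
The equality $2(n-1)=\binom{n-1}2+1$ amounts to $n^2-7n+8=0$, which has no integer solution.
By Yoshino's theorem, the quotient is G-regular.
\end{proof}

Since strong G-regularity localizes, the negative part extends to minors of any size.

\begin{cor}
Let $X$ be a generic $m\times n$ matrix, and let $2\le t<m\le n-2$.
Then $k[X]/I_t(X)$ is not strongly G-regular.
\end{cor}

\begin{proof}
Apply \cite[Proposition 2.4]{BV} $t-2$ times.
This identifies a localization of $k[X]/I_t(X)$ with the local ring at the origin of $k'[X']/I_2(X')$, where $k'$ is a purely transcendental extension of $k$ and $X'$ is a generic matrix of size $(m-t+2)\times(n-t+2)$.
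Now use Theorem \ref{segre}(1) and Remark \ref{known}.
\end{proof}

We close the paper with the cases that our arguments leave open.

\begin{ques}\label{open}
\begin{enumerate}[(1)]
\item
In the setting of Theorem \ref{flag}, suppose that $\mu\ne0$.
When is $R$ strongly G-regular if $\mu\le\lambda$ and some $\mu_i$ equals $0$ or $\lambda_i$, or if $Y_\mu=\PP^1$?
Theorem \ref{segre} answers this for the Segre embedding of two projective spaces.
\item
Are all the rings in Theorem \ref{flag}(2) G-regular?
\end{enumerate}
\end{ques}

\end{document}
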